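\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\title[Global existence and scattering for the kinetic FPUT equation]
{Global existence and scattering for the kinetic FPUT equation: Small data in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence, uniqueness and scattering near vacuum for the
spatially inhomogeneous phonon Boltzmann equation of the
Fermi--Pasta--Ulam--Tsingou chain. The initial energy density may be any bounded
nonnegative function which is small in the scaling-critical space $L^2_{x,k}$.
The best previous result was a lifespan of order $\varepsilon^{-4}$ for data of
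size $\varepsilon$. The proof combines a space-time estimate for free transport
with an exact identity between the frequencies and the group velocities of four
colliding phonons. We also show that the energy spreads ballistically, invert
the scattering map for small data of either sign, and prove that a large
solution can blow up only by concentrating its critical norm.
\end{abstract}

\maketitle

\section{Introduction and Results}

Since the work of Illner and Shinbrot~\cite{IS84} on a rare gas, the dispersion
of free transport has been the main source of global solutions near vacuum in
kinetic theory. In the form of Strichartz estimates~\cite{CP96} it leads to
solutions of the Boltzmann equation in critical Lebesgue
spaces~\cite{HJ17,CDP21}. It was applied to the three-dimensional wave kinetic
equation by Ampatzoglou~\cite{Amp22} and by Ampatzoglou and
L\'eger~\cite{AL24}. Less is known for the kinetic equation of the
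Fermi--Pasta--Ulam--Tsingou (FPUT) $\beta$-chain. Its linearization at thermal
equilibrium was analysed by Lukkarinen and Spohn~\cite{LS08} and by Mellet and
Merino-Aceituno~\cite{MM15}. The nonlinear stability of nonsingular equilibria
was proved by Germain, La and Menegaki~\cite{GLM24} in the homogeneous case and
by Menegaki and Xiang~\cite{MX26} in the inhomogeneous case. Near vacuum,
Xiang~\cite{Xia25} used dispersive decay to extend the lifespan of solutions of
size $\varepsilon$ from order $\varepsilon^{-2}$ to order $\varepsilon^{-4}$.
To our knowledge, global existence near vacuum has remained open. The
difficulty is that dispersion is weak in one space dimension, and that it
degenerates for long waves, which all travel at nearly the speed of sound.

In this paper we prove global existence and scattering under a single
scale-invariant smallness condition. We use no decay rate in time. Instead we
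integrate along characteristics, and show that the collision kernel vanishes
fast enough to cancel the Jacobians which appear.

We first fix the notation. Let $I=(0,2\pi)$, and let
\[
\omega(k)=\sin\frac k2,\qquad v(k)=\omega'(k)=\frac12\cos\frac k2,\qquad k\in I,
\]
be the frequency and the group velocity. A subscript $j\in\{0,1,2,3\}$ means
evaluation at $k_j$. The phonon density $f(t,x,k_0)$, $x\in\R$, solves
\begin{equation}\label{E:f}
\partial_tf+v\,\partial_xf=\int\omega_0\omega_1\omega_2\omega_3
\big(f_1f_2f_3+f_0f_2f_3-f_0f_1f_3-f_0f_1f_2\big)\,d\mu_{k_0}.
\end{equation}
The integral runs over the resonances $k_0+k_1=k_2+k_3$ modulo $2\pi$,
$\omega_0+\omega_1=\omega_2+\omega_3$. As $\omega$ is strictly concave on $I$,
the resonances with $k_0+k_1=k_2+k_3$ have $\{k_0,k_1\}=\{k_2,k_3\}$. The
integrand vanishes there and, as in~\cite{LS08}, they are discarded. What
remains is the set of umklapp collisions
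\[
\Gamma=\{(k_0,k_1,k_2,k_3)\in I^4:\ k_0+k_1-k_2-k_3=\pm2\pi,\
\omega_0+\omega_1=\omega_2+\omega_3\},
\]
with the measure
\begin{equation}\label{D:mu}
d\mu=\delta(\omega_0+\omega_1-\omega_2-\omega_3)\,dk_0dk_1dk_2
=dk_0\,d\mu_{k_0},\qquad d\mu_{k_0}=\frac{|dk_2|}{|v_1-v_3|}.
\end{equation}
Other normalizations of~\eqref{E:f} are obtained by rescaling $x$ and $f$.

Our unknown is the energy density $u=\omega f$. The Cauchy problem becomes
\begin{equation}\label{E:Cauchy}
\left\{
\begin{aligned}
&\partial_tu+v\,\partial_xu=Q(u):=Q^+(u)-uL(u),\\
&u(0,x,k)=\uin(x,k),
\end{aligned}
\right.
\end{equation}
where
\begin{align*}
Q^+(u)&=\int\big(\omega_0^2\,u_1u_2u_3+\omega_0\omega_1\,u_0u_2u_3\big)\,d\mu_{k_0},\\
L(u)&=\int\big(\omega_0\omega_2\,u_1u_3+\omega_0\omega_3\,u_1u_2\big)\,d\mu_{k_0}.
\end{align*}

All functions are Borel and defined everywhere. We write $\|\cdot\|_r$ for the
norm of $L^r=L^r(\R\times I,dx\,dk)$, and $\|\cdot\|_\infty$ is the supremum.
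The energy of a nonnegative $u$ is $\|u\|_1$. Put
\[
U(t)\phi(x,k)=\phi(x-tv(k),k),\qquad u^\sharp(t)=U(-t)u(t).
\]
A \emph{solution} on $[0,T)$ is a function which is bounded on $[0,T']\times
\R\times I$ for every $T'<T$ and satisfies
$u^\sharp(t)=\uin+\int_0^tQ(u)^\sharp(s)\,ds$. A global solution
\emph{scatters} to $u^+$ in $L^r$ if $\|u(t)-U(t)u^+\|_r\to0$ as $t\to\infty$.

Here is our main theorem.

\begin{thm}\label{T:1}
Let $\uin$ be bounded and nonnegative, and assume that
\begin{equation}\label{E:small}
\|\uin\|_2\le\varepsilon_0:=\frac1{30}.
\end{equation}
Then~\eqref{E:Cauchy} has a unique global solution. It is nonnegative, it
scatters in $L^2$ to some $u^+\ge0$, and
\begin{equation}\label{E:bound}
\big\|\sup_{t\ge0}u^\sharp(t)\big\|_r\le2\|\uin\|_r,\qquad r=1,2,\infty.
\end{equation}
If the energy $\|\uin\|_1$ is finite, then it is conserved, $u$ scatters to
$u^+$ in $L^1$, and, with an absolute constant $C$,
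\begin{equation}\label{E:exchange}
\|u^+-\uin\|_1\le C\|\uin\|_2^2\,\|\uin\|_1.
\end{equation}
\end{thm}

We make four comments on this theorem.

1. The equation is invariant under $u\mapsto\lambda^{1/2}u(\lambda t,\lambda
x,k)$, and $L^2$ is the only space $L^r$ whose norm is preserved. The supremum
of $\uin$ may be arbitrarily large, and the energy may be infinite. No
regularity and no weight in $x$ are needed. The phonon density may have the
Rayleigh--Jeans singularity $1/\omega$ at long waves.

2. The new ingredient is the identity
\[
4(v_0-v_2)(v_1-v_3)=(\omega_0+\omega_2)(\omega_1+\omega_3)\quad\text{on }\Gamma.
\]
On the left, one difference of velocities is the Jacobian of the integration
along a characteristic, and the other is the Jacobian in~\eqref{D:mu}. The
right side controls the collision kernel. Transversality estimates along
characteristics go back to Tartar's work on discrete velocity models,
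see~\cite{Tar08}. Majorants built from the gain term are the basis of the method
of Kaniel and Shinbrot~\cite{KS78,IS84}. Chen, Denlinger and
Pavlovi\'c~\cite{CDP21} used them in a critical $L^2$ space for the planar
Boltzmann equation.

3. The sign condition allows us to drop the loss term, to which our $L^2$
estimate does not apply. Boundedness is used only to construct the solution and
to prove its uniqueness. We do not obtain a solution for unbounded data in
$L^2$.

4. At positive temperature the linearized equation transports energy by
fractional diffusion~\cite{MM15}. Near vacuum the transport is ballistic.

\begin{cor}\label{Cor1}
In Theorem~\ref{T:1} let the energy be finite, and put $e(t,x)=\int_Iu(t,x,k)\,dk$.
Then $t\,e(t,t\xi)\to e_\infty(\xi)$ in $L^1(\R,d\xi)$ as $t\to\infty$, where
$e_\infty$ vanishes for $|\xi|\ge1/2$ and
\[
e_\infty(v(k))=\frac4{\omega(k)}\int_\R u^+(y,k)\,dy.
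\]
\end{cor}

For example, let $\uin=\Theta(x)$ be a thermal pulse with a bounded integrable
temperature profile, small in $L^2(\R)$. By~\eqref{E:exchange}, the limit
$e_\infty$ differs from the arcsine profile $4\|\Theta\|_{L^1}(1-4\xi^2)^{-1/2}$
by at most $C\|\Theta\|_{L^2}^2\|\Theta\|_{L^1}$ in $L^1$.

Under a stronger smallness condition the sign is irrelevant, and the dependence
on the data is Lipschitz uniformly in time. Let $Z=L^1\cap L^\infty$, with norm
$\|\cdot\|_1+\|\cdot\|_\infty$, and let $B_R$ be its closed ball of radius $R$.

\begin{thm}\label{T:2}
There is $R>0$ such that every real-valued $\uin\in B_R$ has a unique global
solution, which scatters in $L^1$ to some $u^+\in Z$. Two such solutions satisfy
\[
\big\|\sup_{t\ge0}|u^\sharp(t)-\tilde u^\sharp(t)|\big\|_Z
\le\tfrac32\|\uin-\tilde u^{\mathrm{in}}\|_Z .
\]
The map $\uin\mapsto u^+$ is bi-Lipschitz from $B_R$ onto a set containing
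$B_{R/2}$.
\end{thm}

By scaling, global existence and scattering hold whenever
$\|\uin\|_1\|\uin\|_\infty\le R^2/4$. The passage from one global space-time
estimate to scattering and to a wave operator is standard; for the Boltzmann
equation it is carried out in~\cite{HJ17}.

The last result concerns large data. A bounded nonnegative datum has a unique
maximal solution on an interval $[0,T)$, by Lemma~\ref{L:local} below. When
$T<\infty$, we call $x_*$ a \emph{blow-up point} if $u$ is unbounded in every
neighbourhood of $(T,x_*)$.

\begin{thm}\label{T:3}
Let $\uin$ be bounded and nonnegative.
\begin{enumerate}
\item[(i)] If $\|\uin\|_{L^2(J\times I)}\le\varepsilon_0$ for every interval $J$
of length $\ell$, then $T>\ell$.
\item[(ii)] If $\uin\in L^2$ and $T<\infty$, then a blow-up point exists. At
every blow-up point $x_*$,
\[
\int_{|x-x_*|\le(T-t)/2}\int_Iu(t,x,k)^2\,dk\,dx\ge\varepsilon_0^2
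\qquad\text{for all }0\le t<T.
\]
\end{enumerate}
\end{thm}

Two consequences are worth recording.

1. Suppose that $0\le\uin\le\varepsilon(1+|x|)^{-a}$ with $\varepsilon$ small,
depending on $a$. The solution is global if $a>1/2$. Its lifespan is at least
$\exp(c\varepsilon^{-2})$ if $a=1/2$, and at least $c\varepsilon^{-2/(1-2a)}$ if
$0\le a<1/2$.

2. The number of blow-up points is at most
$\varepsilon_0^{-2}\liminf_{t\to T}\|u(t)\|_2^2$.

\section{Proof of the Theorems}

We begin with the geometry of $\Gamma$. The three ways of splitting four
velocities into two pairs give the quantities
\[
D_1=|v_0-v_1||v_2-v_3|,\quad D_2=|v_0-v_2||v_1-v_3|,\quad
D_3=|v_0-v_3||v_1-v_2|.
\]
For distinct indices $a,b$ we denote by $D_{ab}$ the one which contains the
factor $|v_a-v_b|$. Thus $D_{0j}=D_j$, $D_{13}=D_2$, $D_{12}=D_3$ and
$D_{23}=D_1$. We also put $\Omega=\omega_0+\omega_1=\omega_2+\omega_3$.

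\begin{lem}\label{L:identity}
On $\Gamma$ we have
\begin{equation}\label{E:identity}
\begin{aligned}
4(v_0-v_2)(v_1-v_3)&=(\omega_0+\omega_2)(\omega_1+\omega_3),\\
4(v_0-v_3)(v_1-v_2)&=(\omega_0+\omega_3)(\omega_1+\omega_2).
\end{aligned}
\end{equation}
Consequently
\begin{gather}
\omega_0\omega_1\le4\sqrt{D_2D_3},\qquad\omega_0\omega_2\le4D_3,\qquad
\omega_0\omega_3\le4D_2,\label{E:weights}\\
\Omega^2\le4(D_2+D_3),\qquad
\Omega^2\le12\sum_{1\le i<j\le3}\sqrt{D_iD_j}.\label{E:Omega}
\end{gather}
\end{lem}

\begin{proof}
The addition formulas give, for all $k_a,k_b\in I$,
\[
\frac{v_a-v_b}{\omega_a+\omega_b}=-\frac12\tan\frac{k_a-k_b}4 .
\]
On $\Gamma$ the angles $(k_0-k_2)/4$ and $(k_1-k_3)/4$ lie in $(-\pi/2,\pi/2)$
and add up to $\pm\pi/2$. The product of their tangents is therefore $1$, which
is the first identity. The second follows by exchanging $k_2$ and $k_3$.

Expanding the right sides of~\eqref{E:identity} gives~\eqref{E:weights}, and
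also
\[
4(D_2+D_3)=2\omega_0\omega_1+2\omega_2\omega_3+\Omega^2\ge\Omega^2.
\]
Hence $M=\max(D_2,D_3)\ge\Omega^2/8$. Next,
\[
(v_0-v_2)(v_1-v_3)-(v_0-v_3)(v_1-v_2)=(v_0-v_1)(v_2-v_3),
\]
and both products on the left are positive. Thus $M=D_1+\min(D_2,D_3)$, and one
of these two summands is at least $M/2$. So
$\sqrt{D_iD_j}\ge M/\sqrt2\ge\Omega^2/12$ for some $i<j$.
\end{proof}

In particular $v_1\ne v_3$ on $\Gamma$. The fibre of $\Gamma$ over $k_0$ is
therefore a smooth curve with local coordinate $k_2$, and~\eqref{D:mu} makes
sense. The first formula in~\eqref{D:mu} shows that $\mu$ is invariant under
$k_0\leftrightarrow k_1$, under $k_2\leftrightarrow k_3$, and under
$(k_0,k_1)\leftrightarrow(k_2,k_3)$.

We now state the space-time estimate for free transport. Let
$d\nu=dt\,dx\,d\mu$ on $\R^2\times\Gamma$. For functions $\phi,\psi$ on
$\R\times I$ we use the corresponding capital letters for their free evolutions:
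\[
\Phi_j=\phi(x-tv_j,k_j),\qquad\Psi_j=\psi(x-tv_j,k_j).
\]

\begin{prop}\label{P:transport}
Let $\phi,\psi\ge0$. For every $y\in\R$, $k_0\in I$ and $j\in\{1,2,3\}$,
\begin{equation}\label{E:line}
\int D_j\,d\mu_{k_0}\le4\pi,\qquad
\int_\R\int D_j\,\phi\big(y+t(v_0-v_j),k_j\big)\,d\mu_{k_0}\,dt\le2\|\phi\|_1.
\end{equation}
For all distinct $a,b\in\{0,1,2,3\}$,
\begin{equation}\label{E:bilinear}
\int D_{ab}\,\Psi_a\Phi_b\,d\nu\le2\|\psi\|_1\|\phi\|_1.
\end{equation}
\end{prop}

\begin{proof}
Along the fibre over $k_0$ we have $dk_1=dk_2+dk_3$ and
$v_1dk_1=v_2dk_2+v_3dk_3$. It follows that
\[
|v_c-v_d|\,d\mu_{k_0}=|dk_j|\qquad\text{whenever }\{j,c,d\}=\{1,2,3\}.
\]

We claim that $k_j$ takes each value at most twice on the fibre. If $k_0$ and
$k_2$ are given, the momentum relation determines
$k_1-k_3\in(-2\pi,2\pi)\setminus\{0\}$. Then
\[
\omega_2-\omega_0=\omega_1-\omega_3=2\cos\frac{k_1+k_3}4\,\sin\frac{k_1-k_3}4
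\]
determines $k_1+k_3\in(0,4\pi)$. The case $j=3$ is the same. If $k_0$ and $k_1$
are given, the momentum relation determines $k_2+k_3\in(0,4\pi)$. Then
\[
\omega_0+\omega_1=\omega_2+\omega_3=2\sin\frac{k_2+k_3}4\,\cos\frac{k_2-k_3}4
\]
determines $|k_2-k_3|$. This proves the claim.

By the area formula, for every $g\ge0$,
\[
\int|v_c-v_d|\,g(k_j)\,d\mu_{k_0}\le2\int_Ig(k)\,dk.
\]
As $D_j=|v_0-v_j||v_c-v_d|$ and $|v_0-v_j|\le1$, the choice $g=1$ gives the
first bound in~\eqref{E:line}. For the second, take $g(k)=\int\phi(x,k)\,dx$ and
note that
\[
\int_\R|v_0-v_j|\,\phi\big(y+t(v_0-v_j),k_j\big)\,dt\le g(k_j).
\]
Multiplying the second bound by $\psi(y,k_0)$, integrating, and setting
$x=y+tv_0$, we get~\eqref{E:bilinear} for $a=0$. The symmetries of $\mu$ give
the other values of $a$.
\end{proof}

Next we estimate the gain term. For $\phi\ge0$ let
\[
\cG\phi=\int_0^\infty U(-t)\,Q^+\big(U(t)\phi\big)\,dt
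\]
be the total gain produced along a characteristic by the free evolution of
$\phi$. The map $\cG$ is order preserving.

\begin{prop}\label{P:gain}
Let $\phi\ge0$. Then
\begin{equation}\label{E:gain}
\|\cG\phi\|_r\le80\,\|\phi\|_2^2\,\|\phi\|_r,\qquad r=1,2,\infty.
\end{equation}
Moreover, for any three distinct indices $a,b,c$,
\begin{equation}\label{E:triple}
\int\Omega^2\,\Phi_a\Phi_b\Phi_c\,d\nu\le72\,\|\phi\|_2^2\,\|\phi\|_1.
\end{equation}
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality and~\eqref{E:bilinear},
\begin{align*}
\int\sqrt{D_{ab}D_{ac}}\,\Phi_a\Phi_b\Phi_c\,d\nu
&\le\Big(\int D_{ab}\Phi_a\Phi_b^2\,d\nu\Big)^{1/2}
\Big(\int D_{ac}\Phi_a\Phi_c^2\,d\nu\Big)^{1/2}\\
&\le2\|\phi\|_1\|\phi\|_2^2 .
\end{align*}
The quantities $D_{ab},D_{ac},D_{bc}$ are $D_1,D_2,D_3$ in some order. Each of
the three terms in the second inequality of~\eqref{E:Omega} is thus of the form
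just estimated, after a permutation of $a,b,c$. This proves~\eqref{E:triple}.

Write $\cG\phi=A+\phi B$, where
\begin{align*}
A(y,k_0)&=\int_0^\infty\!\!\int\omega_0^2\,\Phi_1\Phi_2\Phi_3\,d\mu_{k_0}\,dt,\\
B(y,k_0)&=\int_0^\infty\!\!\int\omega_0\omega_1\,\Phi_2\Phi_3\,d\mu_{k_0}\,dt,
\end{align*}
and the $\Phi_j$ are evaluated at $x=y+tv_0$. The Cauchy--Schwarz inequality
and~\eqref{E:line}, applied to $\phi^2$, give for $1\le i<j\le3$
\begin{equation}\label{E:pair}
\int_0^\infty\!\!\int\sqrt{D_iD_j}\,\Phi_i\Phi_j\,d\mu_{k_0}\,dt\le2\|\phi\|_2^2.
\end{equation}
By~\eqref{E:weights} we obtain $\|B\|_\infty\le8\|\phi\|_2^2$. It remains to
show that $\|A\|_r\le72\|\phi\|_2^2\|\phi\|_r$. Note that
$\omega_0^2\le\Omega^2$.

For $r=1$ this is~\eqref{E:triple}. For $r=\infty$ we use the second inequality
of~\eqref{E:Omega}. In the term with $\sqrt{D_iD_j}$ we apply~\eqref{E:pair} and
bound the third factor by $\|\phi\|_\infty$. For $r=2$ we test against
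$\psi\ge0$ and use the first inequality of~\eqref{E:Omega}:
\[
\int\psi A\,dy\,dk_0\le4\int(D_2+D_3)\,\Psi_0\Phi_1\Phi_2\Phi_3\,d\nu .
\]
Since $D_2=D_{02}=D_{13}$, estimate~\eqref{E:bilinear} yields
\begin{align*}
\int D_2\,\Psi_0\Phi_1\Phi_2\Phi_3\,d\nu
&\le\Big(\int D_{02}\Psi_0^2\Phi_2^2\,d\nu\Big)^{1/2}
\Big(\int D_{13}\Phi_1^2\Phi_3^2\,d\nu\Big)^{1/2}\\
&\le2\|\psi\|_2\|\phi\|_2^3 .
\end{align*}
The term with $D_3=D_{03}=D_{12}$ is the same. Hence
$\|A\|_2\le16\|\phi\|_2^3$.
\end{proof}

The last tool is the local theory for bounded solutions. For $u\ge0$ let $\cT u$
be the solution of the linear problem
$(\partial_t+v\partial_x+L(u))\cT u=Q^+(u)$ with datum $\uin$, that is,
\begin{equation}\label{D:T}
(\cT u)^\sharp(t)=\uin e^{-\int_0^tL(u)^\sharp}
+\int_0^te^{-\int_s^tL(u)^\sharp}\,Q^+(u)^\sharp(s)\,ds .
\end{equation}
A bounded nonnegative fixed point of $\cT$ is a solution of~\eqref{E:Cauchy}.

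\begin{lem}\label{L:local}
\begin{enumerate}
\item[(i)] If two solutions agree on $[a,b]\times I$ at time $t_0$, then they
agree for $a+\frac12(t-t_0)\le x\le b-\frac12(t-t_0)$, $t\ge t_0$, as long as
both exist. In particular solutions are unique.
\item[(ii)] If $u,\tilde u,\cT\tilde u$ take values in $[0,M]$, then
\begin{equation}\label{E:Lip}
\|\cT u(t)-\cT\tilde u(t)\|_\infty\le CM^2\int_0^t\|u(s)-\tilde u(s)\|_\infty\,ds .
\end{equation}
\item[(iii)] A bounded $\uin\ge0$ has a nonnegative maximal solution on some
interval $[0,T)$. If $T<\infty$, this solution is unbounded.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\omega_0\omega_j\le\Omega^2$ for $j=0,1,2,3$. By~\eqref{E:Omega}
and~\eqref{E:line}, $\int\Omega^2\,d\mu_{k_0}\le32\pi$. So, at each fixed
$(t,x)$, the operators $Q^+$ and $L$ come from a trilinear and a bilinear map
which are bounded for the supremum norm in $k$.

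Since $|v|\le1/2$, the triangle in (i) contains the backward characteristics of
its points down to time $t_0$. Gronwall's inequality for the supremum of the
difference over its time slices proves (i). Part (ii) follows from $L(u)\ge0$
and
\[
\big(\partial_t+v\partial_x+L(u)\big)(\cT u-\cT\tilde u)
=Q^+(u)-Q^+(\tilde u)-\big(L(u)-L(\tilde u)\big)\cT\tilde u .
\]
By~\eqref{D:T} and~\eqref{E:Lip}, $\cT$ is a contraction of the set
$\{0\le u\le2\|\uin\|_\infty\}$ on a time interval of length
$c\|\uin\|_\infty^{-2}$. Restarting this construction gives (iii).
\end{proof}

We can now prove the results of Section 1.

\begin{proof}[Proof of Theorem~\ref{T:1}]
We first construct a majorant which does not depend on time. Put $\phi^0=\uin$
and $\phi^{n+1}=\uin+\cG\phi^n$. This sequence is nondecreasing. Since
$80(2\varepsilon_0)^2<1/2$, induction and~\eqref{E:gain} give
$\|\phi^n\|_r\le2\|\uin\|_r$, first for $r=2$ and then for $r=1,\infty$. By
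monotone convergence the limit $\phi$ satisfies
\begin{equation}\label{E:majorant}
\phi=\uin+\cG\phi,\qquad\|\phi\|_r\le2\|\uin\|_r,\quad r=1,2,\infty.
\end{equation}

Consider the set
\[
\mathcal K=\{u:\ 0\le u^\sharp(t)\le\phi\ \text{ for all }t\ge0\}.
\]
If $u\in\mathcal K$, then $L(u)\ge0$ and $0\le Q^+(u)(t)\le Q^+(U(t)\phi)$.
Hence~\eqref{D:T} gives
\[
0\le(\cT u)^\sharp(t)\le\uin+\cG\phi=\phi,
\]
so $\cT$ maps $\mathcal K$ into itself. The set $\mathcal K$ is complete for the
norm $\sup_{t\ge0}e^{-\Lambda t}\|u(t)\|_\infty$. By~\eqref{E:Lip} with
$M=\|\phi\|_\infty$, the map $\cT$ is a contraction for this norm when $\Lambda$
is large. Its fixed point is a global nonnegative solution
satisfying~\eqref{E:bound}. It is unique by Lemma~\ref{L:local}.

We turn to scattering. The total gain along a characteristic is at most
$\cG\phi$. Because $u\ge0$, the equation bounds the total loss as well:
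\[
\int_0^t\big(uL(u)\big)^\sharp\,ds
=\uin+\int_0^tQ^+(u)^\sharp\,ds-u^\sharp(t)\le\phi .
\]
Thus $Q(u)^\sharp$ is integrable over $[0,\infty)$ at every $(x,k)$, and
$u^\sharp(t)$ converges pointwise to
\[
u^+=\uin+\int_0^\infty Q(u)^\sharp\,dt,\qquad0\le u^+\le\phi .
\]
By dominated convergence $u^\sharp(t)\to u^+$ in $L^2$, and also in $L^1$ if the
energy is finite. As $U(t)$ preserves these norms, $u$ scatters.

Finally let the energy be finite. We have $Q(u)=\int\omega_0H\,d\mu_{k_0}$ with
\[
H=\omega_0u_1u_2u_3+\omega_1u_0u_2u_3-\omega_2u_0u_1u_3-\omega_3u_0u_1u_2 .
\]
By~\eqref{E:triple},
\[
\int_{t\ge0}\Omega|H|\,d\nu\le288\,\|\phi\|_2^2\|\phi\|_1 .
\]
Together with~\eqref{E:majorant} this proves~\eqref{E:exchange}. It also allows
us to symmetrize. The function $H$ is unchanged by $k_0\leftrightarrow k_1$ and
by $k_2\leftrightarrow k_3$, and changes sign under
$(k_0,k_1)\leftrightarrow(k_2,k_3)$. Therefore
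\[
\|u(t)\|_1-\|\uin\|_1=\frac14\int_0^t\!\!\int_\R\int_\Gamma
(\omega_0+\omega_1-\omega_2-\omega_3)H\,d\mu\,dx\,ds=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
The rescaling $e\mapsto t\,e(t\,\cdot)$ preserves the $L^1$ norm. By scattering
in $L^1$, we may thus replace $u(t)$ by $U(t)u^+$. The map $v$ is a
diffeomorphism from $I$ onto $(-1/2,1/2)$, with $v'=-\omega/4$. Define
$g\in L^1(\R^2)$ by $g(y,v(k))=4u^+(y,k)/\omega(k)$, and by $g(y,\xi)=0$ for
$|\xi|\ge1/2$. The substitution $y=t(\xi-v(k))$ gives
\[
t\int_Iu^+\big(t\xi-tv(k),k\big)\,dk=\int_\R g\Big(y,\xi-\frac yt\Big)\,dy .
\]
By the continuity of translations in $L^1(d\xi)$ and dominated convergence in
$y$, the right side tends to $\int g(y,\xi)\,dy=e_\infty(\xi)$ in $L^1(d\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $X$ be the Banach space of functions $u$ such that $u^\sharp$ is continuous
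in $t\ge0$ at every $(x,k)$ and
\[
\|u\|_X=\big\|\sup_{t\ge0}|u^\sharp(t)|\big\|_Z<\infty .
\]
Write $Q(u)=Q(u,u,u)$, with $Q$ trilinear. We claim that
\begin{equation}\label{E:trilinear}
\Big\|\int_0^\infty|Q(u,u',u'')^\sharp|\,dt\Big\|_Z
\le C_0\|u\|_X\|u'\|_X\|u''\|_X .
\end{equation}
By homogeneity we may assume that the three norms equal $1$. Then all three
functions are bounded in absolute value by $U(t)\phi$, for one $\phi\ge0$ with
$\|\phi\|_Z\le3$. By Lemma~\ref{L:identity}, the integrand of $Q$ is bounded in
absolute value by
\[
4(D_2+D_3)(\Phi_1+\Phi_0)\Phi_2\Phi_3+4D_3\Phi_0\Phi_1\Phi_3+4D_2\Phi_0\Phi_1\Phi_2 .
\]
Every term containing $D_j$ also contains $\Phi_j$. Applying~\eqref{E:line} to
this factor and bounding the other two by $\|\phi\|_\infty$, we obtain the
$L^\infty$ part of~\eqref{E:trilinear}. The $L^1$ part follows
from~\eqref{E:triple}, since the weights $\omega_0\omega_j$ are at most
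$\Omega^2$ and $\|\phi\|_2\le\|\phi\|_Z$.

Choose $R$ so that $3C_0(2R)^2\le1/3$. On the ball $\|u\|_X\le2R$,
estimate~\eqref{E:trilinear} gives
\begin{equation}\label{E:third}
\Big\|\int_0^\infty|Q(u)^\sharp-Q(\tilde u)^\sharp|\,dt\Big\|_Z
\le\frac13\|u-\tilde u\|_X .
\end{equation}
For $\uin\in B_R$, the map sending $u$ to
$U(t)\big(\uin+\int_0^tQ(u)^\sharp ds\big)$ is therefore a contraction of this
ball. Its fixed point is a global solution, unique by Lemma~\ref{L:local}(i),
and~\eqref{E:third} gives the Lipschitz bound with constant $3/2$. By dominated
convergence the solution scatters in $L^1$ to
\[
u^+=\uin+F(\uin),\qquad F(\uin)=\int_0^\infty Q(u)^\sharp\,dt .
\]
We have $F(0)=0$, and $F$ is $\frac12$-Lipschitz on $B_R$ by~\eqref{E:third}.
So $\uin\mapsto u^+$ is bi-Lipschitz. For $g\in B_{R/2}$ the map
$\psi\mapsto g-F(\psi)$ is a contraction of $B_R$, and its fixed point is a
datum with $u^+=g$.
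\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
Suppose that $t_0<T$ and that $\|u(t_0)\|_{L^2([a,b]\times I)}\le\varepsilon_0$.
Apply Theorem~\ref{T:1} to the datum $u(t_0)\mathbf 1_{[a,b]}(x)$, and compare
the resulting solution with $u$ by Lemma~\ref{L:local}(i). This gives
\begin{equation}\label{E:triangle}
u(t,x,k)\le2\|u(t_0)\|_\infty\quad\text{if }t_0\le t<T,\quad
a+\frac{t-t_0}2\le x\le b-\frac{t-t_0}2 .
\end{equation}

For (i), take $t_0=0$ and $[a,b]=[x-\ell/2,x+\ell/2]$. Then
$u\le2\|\uin\|_\infty$ for $t\le\ell$, $t<T$, and Lemma~\ref{L:local}(iii) shows
that $T>\ell$.

For (ii), the $L^2$ norm of $\uin$ over $[x-T/2,x+T/2]\times I$ is at most
$\varepsilon_0$ when $|x|$ is large. By~\eqref{E:triangle}, $u$ is bounded for
$x$ outside a compact set. Since $u$ is unbounded on $[0,T)$ and bounded on
every shorter time interval, a blow-up point exists by compactness. Let $x_*$ be
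such a point, and suppose that the asserted inequality fails at some $t_0<T$. As
$u(t_0)$ is bounded, there is $\delta>0$ such that its $L^2$ norm over
$|x-x_*|\le(T-t_0)/2+\delta$ is at most $\varepsilon_0$. By~\eqref{E:triangle},
$u$ is bounded for $t_0\le t<T$ and $|x-x_*|\le\delta$. This contradicts the
choice of $x_*$.
\end{proof}

\end{document}
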